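\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}[3]{g_{#1,#2,#3}}
\newcommand{\RK}[3]{\overline{g}_{#1,#2,#3}}
\newcommand{\SSK}[3]{\overline{\overline{g}}_{#1,#2,#3}}
\newcommand{\hk}[3]{#1\langle #2,#3\rangle}
\newcommand{\op}[2]{\oplus(#1|#2)}

\title[Hook stability]{Hook stability of the Kronecker coefficients,
by induction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hook stability theorem of Briand, Rattan and
Rosas, by an induction based on the Murnaghan--Nakayama rule. The same
induction gives their generating series for the stable values and their
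theorem on linear growth.
\end{abstract}

\maketitle

\section{Introduction}

The Kronecker coefficient $\K{\lambda}{\mu}{\nu}$ is the multiplicity of the
irreducible character $\chi^\lambda$ of a symmetric group in the product
$\chi^\mu\chi^\nu$. These numbers are hard to compute, but they behave
regularly when the three partitions grow in suitable directions. Murnaghan
\cite{Murnaghan} found that they become constant when the three first rows
are lengthened together. Proofs were given by Littlewood \cite{Littlewood},
Thibon \cite{Thibon} and Brion \cite{Brion}, among others, and a broad
generalization, conjectured by Stembridge, was established by Sam and Snowden
\cite{SamSnowden}.

Briand, Rattan and Rosas \cite[Theorem 5.6]{BRR} discovered that the
coefficients also become constant when the first rows and the first columns
grow at the same time. They named this \emph{hook stability}. Their proof, the
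only complete one that we know, starts from Brion's formula for the limits of
Murnaghan's sequences. It applies three vertex operators, factorizes the
resulting series, and returns to the Kronecker coefficients by means of an
effective form of Murnaghan's theorem taken from \cite{BOR}. They also tried a
more direct argument, combining Murnaghan's theorem with conjugation
(\cite[\S5.3]{BRR}, \cite[Appendix B]{BRRapp}). That argument leaves two
possible limits, according to a parity, and does not show that they agree.

In this note we prove hook stability by induction on the number of cells that
lie outside the first rows and first columns. There are three ingredients, and
each takes a paragraph to prove.
\begin{enumerate}
\item \emph{Frobenius reciprocity.} In a Kronecker coefficient, adding a
border strip to one partition amounts to removing one from each of the other
two.
\item \emph{The case of three hooks.} Here the coefficient is $1$ throughout
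a cone. This starts the induction.
\item \emph{An observation on border strips.} A short strip that meets a long
first row, or a long first column, is contained in it.
\end{enumerate}
The proof needs neither Murnaghan's theorem, effective or not, nor Brion's
formula, nor vertex operators. Computing Kronecker coefficients recursively
through Frobenius reciprocity is an old idea: see Dvir \cite{Dvir} and Clausen
and Meier \cite{ClausenMeier}. What makes it efficient here is the use of
power sums, for which the recursion has eleven terms, with signs that do not
depend on the lengths of the first rows and columns.

The three ingredients are in Sections \ref{prelim}, \ref{sec:hooks} and
\ref{sec:strips}, and the induction is in Section \ref{sec:stab}. The rest of
the note is not needed for hook stability. Section \ref{sec:row} applies the
same induction to the other main result of \cite{BRR}, on linear growth.
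Section \ref{sec:series} identifies the stable values, and Appendix
\ref{app:bounds} recovers the explicit bounds for hook stability given in
\cite{BRR}.

\section{Preliminaries}\label{prelim}

\subsection{Partitions}

We follow the notation of \cite{Macdonald}. As in \cite{BRR}, for a non--empty
partition $\lambda$ we write $\overline{\lambda}$ for $\lambda$ without its
first row, $\widehat{\lambda}$ for $\lambda$ without its first row and first
column, and $\lambda\op{i}{j}$ for $\lambda$ with $i$ more cells in its first
row and $j$ more cells in its first column. We call $\lambda_1-1$ the
\emph{arm} of $\lambda$, and $\lambda'_1-1$ its \emph{leg}.

The partition $\lambda$ is determined by its weight $n$, its leg $a$, and
$\alpha=\widehat{\lambda}$. We denote it by
\[
\hk{\alpha}{n}{a}=\bigl(n-a-|\alpha|,\ \alpha+(1^a)\bigr).
\]
This symbol is defined when the leg $a$ is at least $\alpha'_1$ and the arm
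$n-1-a-|\alpha|$ is at least $\alpha_1$. For instance,
$\hk{(2,2)}{15}{3}=(8,3,3,1)$, and $\hk{\emptyset}{n}{a}$ is the hook
$(n-a,1^a)$.

\subsection{Symmetric functions}

Symmetric functions have rational coefficients. The power sums $p_\rho$ are an
orthogonal basis, with $\langle p_\rho\,|\,p_\rho\rangle=z_\rho$, and the
Schur functions $s_\lambda=\sum_\rho z_\rho^{-1}\chi^\lambda(\rho)p_\rho$ are
an orthonormal basis. The adjoint of multiplication by $p_k$ is
$p_k^\perp=k\,\partial/\partial p_k$. We have \cite[I.\S2]{Macdonald}
\begin{equation}\label{exp}
\sum_\rho \frac{p_\rho\, t^{|\rho|}}{z_\rho}
=\exp\sum_{k\geq1}\frac{p_k\,t^k}{k}.
\end{equation}

A \emph{border strip} is a connected skew diagram with no $2\times2$ square.
Its sign is $(-1)^{j-1}$ if it occupies $j$ rows. The Murnaghan--Nakayama rule
\cite[Theorem 7.17.1]{Stanley} says that $p_ks_\lambda$ is the signed sum of
the Schur functions obtained by adding to $\lambda$ a border strip of size
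$k$. By adjunction, $p_k^\perp s_\lambda$ is the signed sum of those obtained
by removing one.

\subsection{Kronecker coefficients}

Let $T$ be the trilinear form on symmetric functions for which
$T(p_\rho,p_\sigma,p_\pi)$ is $z_\rho^2$ if $\rho=\sigma=\pi$, and $0$
otherwise. It is symmetric in its arguments, and for partitions of the same
weight
\begin{equation}\label{defg}
T(s_\lambda,s_\mu,s_\nu)
=\sum_\rho\frac{\chi^\lambda(\rho)\chi^\mu(\rho)\chi^\nu(\rho)}{z_\rho}
=\K{\lambda}{\mu}{\nu}.
\end{equation}
Frobenius reciprocity takes the following well--known form.

\begin{lemma}\label{lem:frob}
For all symmetric functions $u$, $v$, $w$ and all $k\geq1$,
\[
T(p_ku,\,v,\,w)=T(u,\,p_k^\perp v,\,p_k^\perp w).
\]
\end{lemma}

\begin{proof}
Take $u=p_\rho$, $v=p_\sigma$, $w=p_\pi$. Both sides vanish unless
$\sigma=\pi=\rho\cup(k)$. In that case
$p_k^\perp p_\sigma=(z_\sigma/z_\rho)\,p_\rho$, and both sides are
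$z_\sigma^2$.
\end{proof}

The \emph{reduced Kronecker coefficient} $\RK{\alpha}{\beta}{\gamma}$ is the
value of $\K{(n-|\alpha|,\alpha)}{(n-|\beta|,\beta)}{(n-|\gamma|,\gamma)}$ for
large $n$. In the cases where we need it, the existence of this value will
come out of the proofs.

\section{Kronecker coefficients indexed by three hooks}\label{sec:hooks}

We record a common weight and three legs as a point
$\tau=(n,a,b,c)\in\ZZ^4$. Set
\begin{gather*}
\ell_0=2(n-1)-a-b-c,\\
\ell_1=b+c-a,\qquad \ell_2=a+c-b,\qquad \ell_3=a+b-c,
\end{gather*}
and call $\delta(\tau)=\min\{\ell_0,\ell_1,\ell_2,\ell_3\}$ the \emph{depth}
of $\tau$. Since $2a=\ell_2+\ell_3$ and $2(n-1-a)=\ell_0+\ell_1$, we have
\begin{equation}\label{room}
a\geq\delta(\tau)\quad\text{and}\quad n-1-a\geq\delta(\tau),
\end{equation}
and likewise for $b$ and $c$.

The Kronecker product of two hooks was determined by Remmel \cite{Remmel}, and
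again by Rosas \cite{Rosas}. We need only the case where the third shape is
also a hook. We include a proof, close in spirit to that of \cite{Rosas}.

\begin{lemma}\label{lem:hooks}
If $\delta(n,a,b,c)\geq0$, then $\K{(n-a,1^a)}{(n-b,1^b)}{(n-c,1^c)}=1$.
\end{lemma}

\begin{proof}
The hook $(n-a,1^a)$ indexes the $a$--th exterior power of the standard
representation \cite[Exercise 4.6]{FH}. Taking the characteristic polynomial
of a permutation of cycle type $\rho$, we get
\[
(1-x)\sum_{a=0}^{n-1}\chi^{(n-a,1^a)}(\rho)\,(-x)^a=\prod_i(1-x^{\rho_i}).
\]
Let $G(x,y,z)=\sum\K{(n-a,1^a)}{(n-b,1^b)}{(n-c,1^c)}\,t^{n-1}x^ay^bz^c$,
summed over $0\leq a,b,c<n$, and let $P=(1-x)(1-y)(1-z)$. By \eqref{defg}, and
by \eqref{exp} with $p_k$ specialized to $(1-x^k)(1-y^k)(1-z^k)$,
\[
1+tP\,G(-x,-y,-z)
=\frac{(1-tx)(1-ty)(1-tz)(1-txyz)}{(1-t)(1-tyz)(1-txz)(1-txy)}.
\]
On the right, the numerator minus the denominator is $tP\,(1-t^2xyz)$. Hence
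\[
G(x,y,z)=\frac{1+t^2xyz}{(1-t)(1-tyz)(1-txz)(1-txy)}.
\]
Encode the monomial $t^{n-1}x^ay^bz^c$ by $(\ell_0,\ell_1,\ell_2,\ell_3)$, a
vector whose four entries have the same parity. This encoding is injective and
turns products into sums. It sends $t$, $tyz$, $txz$, $txy$ to twice the four
unit vectors, and $t^2xyz$ to $(1,1,1,1)$. So each monomial with all
$\ell_i\geq0$ occurs exactly once in $G$.
\end{proof}

\section{Adding and removing border strips}\label{sec:strips}

Let $H_{n,a}$ be the linear operator that sends $s_\alpha$ to
$s_{\hk{\alpha}{n}{a}}$, or to $0$ if $\hk{\alpha}{n}{a}$ is not defined.
Write $\eta_k=(-1)^{k-1}$.

\begin{lemma}\label{lem:strips}
Let $u$ be homogeneous of degree $d$, and let $k\geq1$. If $a\geq d+k$ and
$n-1-a\geq2(d+k)$, then
\begin{align}
p_k\,H_{n-k,a}u
&=H_{n,a}u+\eta_k\,H_{n,a+k}u+H_{n,a}(p_ku),\label{add}\\
p_k^\perp H_{n,a}u
&=H_{n-k,a}u+\eta_k\,H_{n-k,a-k}u+H_{n-k,a}(p_k^\perp u).\label{remove}
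\end{align}
\end{lemma}

\begin{proof}
Take $u=s_\alpha$. Let $\lambda=\hk{\alpha}{n-k}{a}$ for \eqref{add}, and
$\lambda=\hk{\alpha}{n}{a}$ for \eqref{remove}. In both cases the arm and the
leg of $\lambda$ are at least $d+k$, so $\lambda_1-\lambda_2\geq k$ and
$\lambda'_1-\lambda'_2\geq k$.

Consider a border strip that meets both of the first two rows. If it is added
to $\lambda$, it meets the columns $\lambda_2+1,\dots,\lambda_1+1$. If it is
removed, it meets the columns $\lambda_2,\dots,\lambda_1$. Either way it has
more than $k$ cells. The same holds with rows and columns exchanged.

The strips of size $k$ are therefore the following: the $k$ cells at the end
of the first row, with sign $1$; the $k$ cells at the end of the first column,
with sign $\eta_k$; and the strips that avoid the first row and column. The
last ones are exactly the strips that can be added to, or removed from,
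$\alpha$, because every partition of weight at most $d+k$ fits between the arm
and the leg. The Murnaghan--Nakayama rule now gives the three terms of each
formula.
\end{proof}

These formulas are a diagrammatic form of the classical commutation relations
between power sums and Bernstein's operators
\cite[I.\S5, Ex.~29]{Macdonald}, whose generating series are the vertex
operators of \cite{Thibon,BRR}.

\section{Hook stability}\label{sec:stab}

\subsection{The induction}

\begin{theorem}\label{thm:main}
For any partitions $\alpha$, $\beta$, $\gamma$ there is an integer
$\SSK{\alpha}{\beta}{\gamma}$ such that
\[
\K{\hk{\alpha}{n}{a}}{\hk{\beta}{n}{b}}{\hk{\gamma}{n}{c}}
=\SSK{\alpha}{\beta}{\gamma}
\]
whenever $\delta(n,a,b,c)\geq2(|\alpha|+|\beta|+|\gamma|)$.
\end{theorem}

The three indexing partitions are defined in this range, by \eqref{room}.

\begin{proof}
For $\tau=(n,a,b,c)$, set
\[
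K_\tau(u,v,w)=T(H_{n,a}u,\ H_{n,b}v,\ H_{n,c}w).
\]
We prove by induction on $D$ that, \emph{on three homogeneous arguments whose
degrees add up to $D$, the value of $K_\tau$ is the same for all $\tau$ of
depth at least $2D$}. The theorem is the case of three Schur functions.

For $D=0$ this is Lemma \ref{lem:hooks}. Let $D>0$. The statement is symmetric
under permuting the arguments together with $a$, $b$, $c$, so we may assume
that the first argument has positive degree. By linearity, we may then assume
that the arguments are $p_ku$, $v$, $w$ for some $k\geq1$. Each of $u$, $v$,
$w$ has degree at most $D-k$. So, when $\delta(\tau)\geq2D$, the inequalities
\eqref{room} show that Lemma \ref{lem:strips} applies to all three. From
\eqref{add} and Lemma \ref{lem:frob},
\begin{multline}\label{rec}
K_\tau(p_ku,v,w)
=T\bigl(H_{n-k,a}u,\ p_k^\perp H_{n,b}v,\ p_k^\perp H_{n,c}w\bigr)\\
-K_\tau(u,v,w)-\eta_k\,K_{\tau+(0,k,0,0)}(u,v,w).
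\end{multline}
By \eqref{remove}, the first term on the right expands into nine terms of the
form
\[
\pm K_{\tau-(k,\,0,\,ik,\,jk)}(u,v',w'),
\]
with $i,j\in\{0,1\}$, $v'\in\{v,p_k^\perp v\}$ and $w'\in\{w,p_k^\perp w\}$.

In each of the eleven terms, the sign, the arguments and the shift of $\tau$
do not depend on $\tau$. The degrees of the arguments add up to at most $D-k$
(we discard the terms with a zero argument). The shift lowers each of
$\ell_0,\dots,\ell_3$ by at most $2k$, so the shifted point has depth at least
$2(D-k)$. By induction, each term is independent of $\tau$, and so is their
sum.
\end{proof}

\subsection{The statements of Briand, Rattan and Rosas}

It remains to change notation.

\begin{corollary}[{\cite[Theorem 5.2]{BRR}}]\label{cor:reduced}
If $\ell_i(a,b,c)\geq2(|\alpha|+|\beta|+|\gamma|)$ for $i=1,2,3$, then
$\RK{\alpha+(1^a)}{\beta+(1^b)}{\gamma+(1^c)}=\SSK{\alpha}{\beta}{\gamma}$.
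\end{corollary}

\begin{proof}
Theorem \ref{thm:main} applies to $(n,a,b,c)$ for all large $n$.
\end{proof}

\begin{corollary}[{Hook stability, \cite[Theorem 5.6]{BRR}}]\label{cor:hook}
Let $\lambda$, $\mu$, $\nu$ be partitions of $N\geq1$. There are integers
$d_1$, $d_2$, $d_3$, $d$ such that
\[
\K{\lambda\op{m-a}{a}}{\mu\op{m-b}{b}}{\nu\op{m-c}{c}}
=\RK{\overline\lambda\cup(1^a)}{\overline\mu\cup(1^b)}{\overline\nu\cup(1^c)}
=\SSK{\widehat\lambda}{\widehat\mu}{\widehat\nu}
\]
for every $(a,b,c,m)\in\NN^4$ that satisfies $m\geq a,b,c$ and
\[
\ell_i(a,b,c)\geq d_i\quad(i=1,2,3),\qquad m-(a+b+c)/2\geq d.
\]
\end{corollary}

\begin{proof}
Let $D=|\widehat\lambda|+|\widehat\mu|+|\widehat\nu|$ and
$\tau_0=(N,\lambda'_1-1,\mu'_1-1,\nu'_1-1)$. The weight and the legs of the
three enlarged partitions form the point $\tau=\tau_0+(m,a,b,c)$. Take
$d_i=2D-\ell_i(\tau_0)$ and $d=\lceil D-\ell_0(\tau_0)/2\rceil$. The
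hypotheses give $\delta(\tau)\geq2D$, so Theorem \ref{thm:main} and Corollary
\ref{cor:reduced} apply.
\end{proof}

\section{The second row}\label{sec:row}

A long second row can take the place of the long first column. The only real
change is in the initial case.

\begin{theorem}[{\cite[Theorem 6.1]{BRR}}]\label{thm:row}
For any partitions $\alpha$, $\beta$, $\gamma$ there are integers $A$, $B$,
$C$, $M$ such that, whenever $a-b$, $a-c$ and $\ell_1=b+c-a$ are all at least
$M$,
\[
\RK{(a,\alpha)}{(b,\beta)}{(c,\gamma)}=\frac{A}{2}\,\ell_1+B+
\begin{cases}
0&\text{if $\ell_1$ is even,}\\
C/2&\text{if $\ell_1$ is odd.}
\end{cases}
\]
\end{theorem}

\begin{proof}
We begin with three two--row shapes, a known case \cite{Rosas}. By Young's
rule, $\chi^{(n-a,a)}(\rho)$ is the coefficient of $x^a$ in
$(1-x)\prod_i(1+x^{\rho_i})$. By \eqref{exp} and \eqref{defg},
$\K{(n-a,a)}{(n-b,b)}{(n-c,c)}$ is then the coefficient of $t^nx^ay^bz^c$ in
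\[
\frac{(1-x)(1-y)(1-z)}{\prod_{i,j,k\in\{0,1\}}(1-t\,x^iy^jz^k)}.
\]
If we omit the factor $1-t$ from the denominator, the coefficient of
$x^ay^bz^c$ is a polynomial in $t$. For large $n$, the Kronecker coefficient
is the value of this polynomial at $t=1$, which is the coefficient of
$x^ay^bz^c$ in
\[
\frac{1}{(1-xy)(1-xz)(1-yz)(1-xyz)}.
\]
Call it $r(a,b,c)$, and let $L=\min\{\ell_1,\ell_2,\ell_3\}$. The exponent of
$xyz$ can be any integer in $[0,L]$ with the parity of $L$, and it determines
the other three exponents. So $r(a,b,c)=1+\lfloor L/2\rfloor$ when $L\geq0$.

Let $R_{n,a}$ be the linear operator that sends $s_\alpha$ to
$s_{(n-a-|\alpha|,a,\alpha)}$, or to $0$ if this index is not a partition. For
$a\geq d+k$ and $n$ large, \eqref{add} and \eqref{remove} hold with $R$ in
place of $H$ and $1$ in place of $\eta_k$. Indeed, we now have
$\lambda_1-\lambda_2\geq k$ and $\lambda_2-\lambda_3\geq k$, so a strip of
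size $k$ lies in the first row, or lies in the second row, or is a strip for
$\alpha$. Thus \eqref{rec} and its expansion hold with the same changes.

We claim that for homogeneous $u$, $v$, $w$ whose degrees add up to $D$, there
are finitely many $\omega\in\ZZ^3$, and rational numbers $q_\omega$, such that
\begin{equation}\label{shifts}
T(R_{n,a}u,\ R_{n,b}v,\ R_{n,c}w)
=\sum_\omega q_\omega\,r\bigl((a,b,c)-\omega\bigr)
\end{equation}
for all $a,b,c\geq D$ and all $n$ large enough in terms of $a,b,c$. We have
just proved this for $D=0$. For $D>0$ we reduce as before to the arguments
$p_ku$, $v$, $w$. In each of the eleven terms of the recursion, the degrees
add up to at most $D-k$, and $(a,b,c)$ undergoes a fixed shift that leaves its
entries at least $D-k$. The claim follows by induction.

We conclude as in \cite{BRR}. Apply \eqref{shifts} to $s_\alpha$, $s_\beta$,
$s_\gamma$. If $M$ is large then so are $b=\ell_1+(a-c)$, $c=\ell_1+(a-b)$ and
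$a$. So are $\ell_2-\ell_1=2(a-b)$ and $\ell_3-\ell_1=2(a-c)$. The right--hand
side of \eqref{shifts} is therefore
\[
\sum_\omega q_\omega
\left(1+\left\lfloor\frac{\ell_1-\ell_1(\omega)}{2}\right\rfloor\right),
\]
which has the required form with $A$, $B$, $C$ rational. It is an integer for
every large integer $\ell_1$. The even values of $\ell_1$ show that $A$ and
$B$ are integers, and then the odd values show that $C$ is an integer.
\end{proof}

\section{Generating series}\label{sec:series}

Let $K(u,v,w)$ be the value of $K_\tau(u,v,w)$ at points of large depth, and
set $\theta_k=1+\eta_k$, which is $2$ for $k$ odd and $0$ for $k$ even. Then
$K$ is a symmetric trilinear form with $K(1,1,1)=1$, and \eqref{rec} becomes
\begin{equation}\label{stablerec}
K(p_ku,v,w)
=K\bigl(u,\,(p_k^\perp+\theta_k)v,\,(p_k^\perp+\theta_k)w\bigr)
-\theta_kK(u,v,w).
\end{equation}

\begin{example}
We find in turn $K(p_1,1,1)=4-2=2$, then $K(p_1,p_1,1)=2(1+4)-4=6$, and
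$K(p_1,p_1,p_1)=(1+4+4+24)-12=21$. These agree with the values of
$\SSK{(1)}{\emptyset}{\emptyset}$, $\SSK{(1)}{(1)}{\emptyset}$ and
$\SSK{(1)}{(1)}{(1)}$ tabulated in \cite{BRR}.
\end{example}

Let $X$, $Y$, $Z$ be three alphabets, with power sums $X_k$, $Y_k$, $Z_k$, and
set $W_k=X_kY_k+X_kZ_k+Y_kZ_k+X_k+Y_k+Z_k$.

\begin{theorem}[{\cite[Theorem 7.1]{BRR}}]
We have
\[
\sum_{\alpha,\beta,\gamma}\SSK{\alpha}{\beta}{\gamma}\,
s_\alpha[X]s_\beta[Y]s_\gamma[Z]
=\exp\sum_{k\geq1}\frac{X_kY_kZ_k+\theta_kW_k}{k}.
\]
\end{theorem}

\begin{proof}
Let $F$ be the left--hand side, so that $K(u,v,w)$ is the scalar product of
$F$ with $u[X]v[Y]w[Z]$. Taking adjoints in \eqref{stablerec}, and using
$\theta_k^2=2\theta_k$, we get
\[
k\,\frac{\partial F}{\partial X_k}
=\bigl(Y_kZ_k+\theta_k(Y_k+Z_k+1)\bigr)\,F.
\]
These equations, their analogues for $Y$ and $Z$, and the constant term $1$
determine $F$. The right--hand side satisfies them too.
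\end{proof}

\section{Final remarks}

The two parity classes that the conjugation argument of \cite[\S5.3]{BRR}
could not connect correspond to the two terms of the numerator $1+t^2xyz$ in
the proof of Lemma \ref{lem:hooks}. The induction shows that it is enough to
compare them on hooks. Since the recursion has signs, it does not settle the
inequality
$\K{\lambda}{\mu}{\nu}\leq\K{\lambda\op11}{\mu\op11}{\nu\op11}$
conjectured there.

In \cite{BRR}, Theorem \ref{thm:row} is supplemented by explicit thresholds,
by generating series for $A$, $B$ and $C$, and by applications to asymptotics
along rays. We have not revisited these supplements.

\begin{thebibliography}{99}

\bibitem{BOR}
E.~Briand, R.~Orellana and M.~Rosas.
The stability of the Kronecker product of Schur functions.
\emph{J. Algebra}, 331:11--27, 2011.

\bibitem{BRR}
E.~Briand, A.~Rattan and M.~Rosas.
On the growth of the Kronecker coefficients.
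arXiv:1607.02887, 2016. Extended abstract in
\emph{S\'em. Lothar. Combin.}, 78B:Art.~70, 2017.

\bibitem{BRRapp}
E.~Briand, A.~Rattan and M.~Rosas.
On the growth of the Kronecker coefficients: accompanying appendices.
arXiv:1611.07348, 2016.

\bibitem{Brion}
M.~Brion.
Stable properties of plethysm: on two conjectures of Foulkes.
\emph{Manuscripta Math.}, 80:347--371, 1993.

\bibitem{ClausenMeier}
M.~Clausen and H.~Meier.
Extreme irreduzible Konstituenten in Tensordarstellungen symmetrischer
Gruppen. \emph{Bayreuth. Math. Schr.}, 45:1--17, 1993.

\bibitem{Dvir}
Y.~Dvir.
On the Kronecker product of $S_n$ characters.
\emph{J. Algebra}, 154:125--140, 1993.

\bibitem{FH}
W.~Fulton and J.~Harris.
\emph{Representation theory: a first course}. Springer, 1991.

\bibitem{Littlewood}
D.~E. Littlewood.
Products and plethysms of characters with orthogonal, symplectic and
symmetric groups. \emph{Canad. J. Math.}, 10:17--32, 1958.

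\bibitem{Macdonald}
I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}.
Second edition, Oxford University Press, 1995.

\bibitem{Murnaghan}
F.~D. Murnaghan.
The analysis of the Kronecker product of irreducible representations of the
symmetric group. \emph{Amer. J. Math.}, 60:761--784, 1938.

\bibitem{Remmel}
J.~B. Remmel.
A formula for the Kronecker products of Schur functions of hook shapes.
\emph{J. Algebra}, 120:100--118, 1989.

\bibitem{Rosas}
M.~H. Rosas.
The Kronecker product of Schur functions indexed by two-row shapes or hook
shapes. \emph{J. Algebraic Combin.}, 14:153--173, 2001.

\bibitem{SamSnowden}
S.~V Sam and A.~Snowden.
Proof of Stembridge's conjecture on stability of Kronecker coefficients.
\emph{J. Algebraic Combin.}, 43:1--10, 2016.

\bibitem{Stanley}
R.~P. Stanley.
\emph{Enumerative combinatorics, Vol.~2}. Cambridge University Press, 1999.

\bibitem{Thibon}
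J.-Y. Thibon.
Hopf algebras of symmetric functions and tensor products of symmetric group
representations. \emph{Internat. J. Algebra Comput.}, 1:207--221, 1991.

\end{thebibliography}

\appendix

\section{Bounds}\label{app:bounds}

Theorem \ref{thm:main} has one threshold for all four forms $\ell_i$. The
finer thresholds of \cite[Remark 5.3]{BRR} follow from it by the conjugation
argument of \cite[\S5.3]{BRR}. For this refinement only, we quote
\cite[Theorem 1.5]{BOR}: if $\lambda$, $\mu$, $\nu$ are partitions of $n$ and
\begin{equation}\label{BORbound}
2n+1\geq|\overline\lambda|+|\overline\mu|+|\overline\nu|
+\lambda_2+\mu_2+\nu_2,
\end{equation}
then $\K{\lambda}{\mu}{\nu}=\K{\lambda+(1)}{\mu+(1)}{\nu+(1)}$.

\begin{proposition}
Suppose that $\lambda=\hk{\alpha}{n}{a}$, $\mu=\hk{\beta}{n}{b}$ and
$\nu=\hk{\gamma}{n}{c}$ are defined, and that
\begin{align*}
\ell_0&\geq|\alpha|+|\beta|+|\gamma|+\alpha_1+\beta_1+\gamma_1,\\
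\ell_1&\geq|\alpha|+\alpha_1+\beta'_1+\gamma'_1,\\
\ell_2&\geq|\beta|+\beta_1+\alpha'_1+\gamma'_1,\\
\ell_3&\geq|\gamma|+\gamma_1+\alpha'_1+\beta'_1.
\end{align*}
Then $\K{\lambda}{\mu}{\nu}=\SSK{\alpha}{\beta}{\gamma}$.
\end{proposition}

\begin{proof}
We have $|\overline\lambda|=a+|\alpha|$ and $\lambda_2\leq\alpha_1+1$, and
likewise for $\mu$ and $\nu$. So the first inequality implies
\eqref{BORbound}, and the coefficient is unchanged when $n$ increases by $1$.
This move raises $\ell_0$ by $2$ and fixes the other $\ell_i$.

Next, $\K{\lambda}{\mu}{\nu}=\K{\lambda}{\mu'}{\nu'}$. Passing to the triple
$(\lambda,\mu',\nu')$ replaces $\beta$, $\gamma$ with $\beta'$, $\gamma'$, and
$\ell_0$ with $\ell_1+|\beta|+|\gamma|$. The first inequality for this triple
is thus the second one for $(\lambda,\mu,\nu)$. So the coefficient is
unchanged when $n$, $b$ and $c$ each increase by $1$. This move raises
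$\ell_1$ by $2$ and fixes the other $\ell_i$. There are similar moves for
$\ell_2$ and $\ell_3$. The four moves preserve the hypotheses, and by
repeating them we reach the range of Theorem \ref{thm:main}.
\end{proof}

For large $n$ the first inequality always holds. So the conclusion of
Corollary \ref{cor:reduced} holds as soon as $a\geq\alpha'_1$,
$b\geq\beta'_1$, $c\geq\gamma'_1$ and the last three inequalities are
satisfied, which is the assertion of \cite[Remark 5.3]{BRR}.

\end{document}
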